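\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\sfK}{\mathbf{sfKer}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kl}{\mathcal{K}\ell}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sub}{\mathbb{S}}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\orb}{\mathbf{orb}}
\newcommand{\tr}{\mathbf{tr}}
\newcommand{\fail}{\mathsf{fail}}
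\newcommand{\cnt}{\mathsf{count}}
\newcommand{\guard}[1]{\langle #1\rangle}

\title{S-finite Kernels Are Not Kleisli Arrows:\\ The Limits of Measure Monads on Measurable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probability kernels are the Kleisli arrows of the Giry monad. Probabilistic programs with conditioning need the larger class of s-finite kernels, and Staton left open whether these also arise from a monad on the category of measurable spaces. We show that they do not. One ingredient is a standard fact that also underlies the trace semantics of Kerstan and K\"onig: a sub-probability kernel into infinite words is determined by its values on countably many cones. We use it to prove that the s-finite kernels into a standard Borel space are representable if and only if that space is countable. We then exclude weaker kinds of monadic semantics. On non-empty spaces there are exactly three strong monads of measures that include all probability kernels, and the largest is the sub-probability monad. Finally, if any commutative monad on measurable spaces satisfies two elementary equations of the s-finite semantics, then all of its $\sigma$-algebras are trivial.
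\end{abstract}

\section{Introduction}

Monads give a uniform account of computation with side effects \cite{Moggi}. For probabilistic choice the standard examples are the probability monad $\PP$ and the sub-probability monad $\Sub$ on the category $\Meas$ of measurable spaces \cite{Giry,Panangaden}. Their Kleisli arrows are exactly the probability and the sub-probability kernels. Kerstan and K\"onig \cite{KK} use this correspondence to obtain trace semantics for continuous probabilistic systems. Their method is to reduce a universal property in the Kleisli category to equations on \emph{cones}, the sets of all words with a given prefix. The extension theorem and the identity theorem then turn the solutions of these equations into unique kernels.

Programs for Bayesian inference leave this setting. Besides sampling, they can multiply the weight of a run by a likelihood, which may exceed $1$. For instance, the program
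\begin{equation}\label{eq:count}
 \mathsf{let}\ n=\mathsf{sample}(\gamma)\ \mathsf{in}\ \mathsf{score}(2^{n+1});\ \mathsf{return}\ n,
 \qquad\text{where }\gamma(\{n\})=2^{-n-1},
\end{equation}
denotes the counting measure on $\N$. One cannot simply admit all measures, because iterated integrals then depend on the order of integration, and independent lines of a program can no longer be swapped. Staton \cite{Staton} showed that the \emph{s-finite} kernels, the countable sums of sub-probability kernels, avoid this problem: they are closed under composition, interpret sampling and scoring, and validate such swaps.

He left open whether the s-finite kernels are the Kleisli arrows of a monad on $\Meas$. Later work does without an answer, either by working with kernels directly \cite{VO,ACS} or by replacing measurable spaces with quasi-Borel spaces, on which a suitable monad exists \cite{HKSY,Scibior,VKS}. To our knowledge the question has remained open. The difficulty is that the set of s-finite measures could be equipped with many different $\sigma$-algebras, and a negative answer has to deal with all of them.

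We give a negative answer, using a zero--one law to refute a universal property. The idea is as follows. A monad would provide a universal s-finite kernel. Splitting this one kernel into sub-probability kernels would split every s-finite kernel, in a way that depends only on its values. Now consider the kernel that sends an infinite binary word $y$ to the counting measure on all finite modifications of $y$. Its value does not change when $y$ is modified in finitely many places, so neither do the values of its pieces. By the zero--one law, each piece is almost surely constant on each cone. By the identity theorem it is then almost surely constant as a measure. The sum of the pieces is not.

This argument and its variants yield four results.
\begin{enumerate}
\item The s-finite kernels are not the Kleisli arrows of a monad on $\Meas$ or on standard Borel spaces. They fail to be representable at every uncountable standard Borel space (Theorem~\ref{thm:rep}).
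\item The s-finite measures are not closed under the monad multiplication, for any $\sigma$-algebra that makes s-finite kernels and evaluation maps measurable (Theorem~\ref{thm:mult}).
\item The only strong monads of measures that include the probability kernels are, on non-empty spaces, $\PP$, $\Sub$ and the monad of non-zero sub-probability measures (Theorem~\ref{thm:three}).
\item No commutative monad on $\Meas$ can identify programs as the s-finite semantics does and still permit a non-trivial measurable observation. This holds even if its elements are not measures (Theorem~\ref{thm:comm}).
\end{enumerate}
All proofs are in ZFC. The classical ingredients and the closest earlier results are discussed in the conclusion.

\section{Background Material and Preliminaries}

We presuppose elementary measure theory and the definition of a monad. This section fixes the notation and states the facts that we use.

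\subsection{Notation}

We write $\N=\{0,1,2,\dots\}$ and $\one=\{\checkmark\}$. The $\sigma$-algebra of a measurable space $X$ is $\Sigma_X$. Countable sets carry their power set, and products carry the product $\sigma$-algebra. Measures take values in $[0,\infty]$, with $0\cdot\infty=0$. The Dirac measure at $x$ is $\delta_x$, and $f_*m$ is the image of a measure $m$ under a measurable map $f$. For a statement $\varphi$, the number $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise. Two points of a measurable space are \emph{inseparable} if every measurable set contains both or neither. Measurable maps preserve inseparability.

For $W\subseteq X\times Y$ and $y\in Y$ let $W^y=\{x\mid(x,y)\in W\}$. The following observation is standard.

\begin{lem}[Countable Dependence]\label{lem:countable}
For every $W\in\Sigma_X\otimes\Sigma_Y$ there is a countable family $\mathcal V\subseteq\Sigma_Y$ such that $W^y=W^{y'}$ whenever $y$ and $y'$ belong to the same members of $\mathcal V$.
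\end{lem}
\begin{proof}
For a rectangle $U\times V$ take $\mathcal V=\{V\}$. A family that works for $W$ works for its complement. For a countable union of sets, take the union of their families. Hence the sets with this property form a $\sigma$-algebra containing the rectangles.
\end{proof}

\subsection{Infinite Words and Cones}

Let $\A=\{0,1\}$ and $\Omega=\A^\omega$. The \emph{cone} $u\Omega$ of $u\in\A^*$ consists of the infinite words with prefix $u$. The cones generate the $\sigma$-algebra $\Sigma_\Omega$. We need two instances of the measure-theoretic results on which \cite{KK} is built.

\begin{prop}[Identity and Extension on Cones]\label{prop:cones}
Two finite measures on $\Omega$ that agree on all cones are equal. There is a probability measure $\lambda$ on $\Omega$ with $\lambda(u\Omega)=2^{-|u|}$ for all $u\in\A^*$. \qed
\end{prop}

The measure $\lambda$ is the trace measure of the one-state system that tosses a fair coin forever. Every countable set is $\lambda$-null. The words ``almost all'' always refer to $\lambda$.

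The cones are also a base of a compact metrisable topology whose Borel $\sigma$-algebra is $\Sigma_\Omega$. A set is \emph{meagre} if it is a countable union of nowhere dense sets, and \emph{comeagre} if its complement is meagre. Singletons are meagre. The next statement combines the Baire category theorem with the Baire property of Borel sets \cite[Section~8]{Kechris}.

\begin{prop}[Baire Category]\label{prop:baire}
No cone is meagre. If $B\in\Sigma_\Omega$ is not meagre, then $C\setminus B$ is meagre for some cone $C$. \qed
\end{prop}

Letterwise addition modulo $2$ makes $\Omega$ a topological group in which $y+y=0$. Addition is measurable, and the diagonal of $\Omega\times\Omega$ is a measurable set. A translation permutes the cones of each length. It therefore preserves meagreness and, by Proposition~\ref{prop:cones}, the measure $\lambda$.

Recall finally that a standard Borel space is either countable and discrete or isomorphic to $\Omega$ \cite[Theorem~15.6]{Kechris}.

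\subsection{The Category of S-finite Kernels}

A \emph{kernel} $k\colon X\kto Y$ assigns to each $x\in X$ a measure $k(x)$ on $Y$ such that $x\mapsto k(x)(B)$ is measurable for all $B\in\Sigma_Y$. It is a \emph{probability kernel} if $k(x)(Y)=1$ for all $x$, and a \emph{sub-probability kernel} if $k(x)(Y)\le1$ for all $x$.

\begin{defi}[S-finite Kernel]
A kernel is \emph{s-finite} if it is a countable sum of sub-probability kernels. A measure is s-finite if it is s-finite as a kernel with domain $\one$.
\end{defi}

Allowing summands of uniformly bounded mass gives the same notion, since each of them is a finite sum of sub-probability kernels. With the composition $(l\circ k)(x)(B)=\int l(y)(B)\dd k(x)(y)$, the s-finite kernels form a category $\sfK$ \cite{Staton}. There is a functor $J\colon\Meas\to\sfK$ which is the identity on objects and is given by $(Jf)(x)=\delta_{f(x)}$. Note that $(k\circ Jf)(x)=k(f(x))$.

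\begin{defi}[Representability]
Let $\C$ be a full subcategory of $\Meas$. The s-finite kernels into $Y$ are \emph{representable in $\C$} if there are an object $R$ of $\C$ and an s-finite kernel $e\colon R\kto Y$ with the following property. For every $X$ in $\C$ and every s-finite $k\colon X\kto Y$ there is exactly one measurable $h\colon X\to R$ with $k=e\circ Jh$.
\end{defi}

We say that the s-finite kernels \emph{are the Kleisli arrows} of a monad $(T,\eta,\mu)$ on $\C$ if $\Kl(T)$ is isomorphic to the category of s-finite kernels between objects of $\C$, by a functor that is the identity on objects and sends $\eta\circ f$ to $Jf$. In that case the kernels into each object $Y$ are representable: take $R=TY$, and let $e$ correspond to the identity of $TY$.

\subsection{Strong and Commutative Monads}

Call a full subcategory $\C$ of $\Meas$ \emph{admissible} if it contains $\Omega$ and the countable discrete spaces and is closed under finite products. Both $\Meas$ and the category of standard Borel spaces are admissible. Let $(T,\eta,\mu)$ be a monad on such a category. For $m\in TX$ and measurable $f\colon X\to TY$ we write $m\bind f=\mu_Y(Tf(m))$. The map $m\mapsto m\bind f$ is measurable, $Tg(m)=m\bind(\eta\circ g)$, and
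\[
 \eta(x)\bind f=f(x),\qquad m\bind\eta=m,\qquad
 (m\bind f)\bind g=m\bind\bigl(x\mapsto f(x)\bind g\bigr).
\]

To interpret programs with free variables, a monad has to be \emph{strong} \cite{Moggi}. This means that there is a natural transformation $t_{X,Y}\colon X\times TY\to T(X\times Y)$ satisfying the usual coherence laws. We use only the following well-known consequence.

\begin{lem}[Parameters]\label{lem:param}
If $T$ is strong and $f\colon X\times Y\to TZ$ is measurable, then
\[
 X\times TY\to TZ,\qquad (x,m)\mapsto m\bind\bigl(y\mapsto f(x,y)\bigr)
\]
is measurable.
\end{lem}
\begin{proof}
The unit law for $t$ says that $t_{\one,Y}(\checkmark,m)=T(y\mapsto(\checkmark,y))(m)$. Naturality with respect to the map $\one\to X$ with value $x$ gives $t_{X,Y}(x,m)=T(y\mapsto(x,y))(m)$. The displayed map therefore equals $(x,m)\mapsto t_{X,Y}(x,m)\bind f$, which is measurable.
\end{proof}

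A strong monad is \emph{commutative} \cite{Kock} if, for all $m\in TX$, $m'\in TY$ and measurable $f\colon X\times Y\to TZ$,
\begin{equation}\label{eq:comm}
 m\bind\bigl(x\mapsto m'\bind(y\mapsto f(x,y))\bigr)
 =m'\bind\bigl(y\mapsto m\bind(x\mapsto f(x,y))\bigr).
\end{equation}

\begin{defi}[Monad of Measures]
A monad $T$ on an admissible category is a \emph{monad of measures} if each $TX$ is a set of measures on $X$, all evaluation maps $m\mapsto m(B)$ are measurable on $TX$, and
\[
 \eta(x)=\delta_x,\qquad (m\bind f)(B)=\int f(x)(B)\dd m(x).
\]
\end{defi}

For such a monad $Tg(m)=g_*m$. We do \emph{not} assume that the evaluation maps generate $\Sigma_{TX}$. They do so for the monads $\PP$ and $\Sub$ of probability and sub-probability measures, both of which are well known to be strong. The non-zero sub-probability measures, with the subspace $\sigma$-algebra, form a strong submonad $\Sub^+$ of $\Sub$, because a strictly positive function has positive integral with respect to a non-zero measure.

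\section{Main Results}

\subsection{The Orbit Kernel and Two Zero--One Laws}

Let $G\subseteq\Omega$ be the countable subgroup of words with finitely many ones. The \emph{orbit} $G+y$ of $y\in\Omega$ consists of the words that differ from $y$ in finitely many places. A function $f$ on $\Omega$ is \emph{invariant} if $f(g+y)=f(y)$ for all $g\in G$ and $y\in\Omega$. A set is invariant if its indicator function is.

\begin{defi}[Orbit Kernel]
The \emph{orbit kernel} $\orb\colon\Omega\kto\Omega$ is given by
\[
 \orb(y)=\sum_{g\in G}\delta_{g+y}.
\]
\end{defi}

This kernel is s-finite and invariant, and $\orb(y)=\orb(y')$ holds exactly when $G+y=G+y'$. Every orbit meets every cone in infinitely many points, so the values of $\orb(y)$ on cones say nothing about $y$. For sub-probability kernels, in contrast, the values on cones determine everything. Part~(3) of the next proposition draws the consequence. Parts (1) and (2) are the classical zero--one laws for measure and category \cite{Oxtoby}, and we include their short proofs.

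\begin{prop}[Invariant Sets and Kernels]\label{prop:zeroone}\leavevmode
\begin{enumerate}
\item Every invariant $B\in\Sigma_\Omega$ satisfies $\lambda(B)\in\{0,1\}$.
\item Every invariant $B\in\Sigma_\Omega$ is meagre or comeagre.
\item For every invariant sub-probability kernel $k\colon\Omega\kto\Omega$ there is a measure $m$ with $k(y)=m$ for almost all $y$.
\end{enumerate}
\end{prop}
\begin{proof}
Any two cones of the same length are translates of each other by an element of $G$.

(1) The finite measure $A\mapsto\lambda(A\cap B)$ thus takes the same value on all $2^n$ cones of length $n$, and this value is $2^{-n}\lambda(B)$. By Proposition~\ref{prop:cones} we have $\lambda(A\cap B)=\lambda(A)\lambda(B)$ for all $A\in\Sigma_\Omega$. Now take $A=B$.

(2) If $B$ is not meagre, choose a cone $u\Omega$ such that $u\Omega\setminus B$ is meagre. By translation, $v\Omega\setminus B$ is meagre for every $v$ with $|v|=|u|$. The union of these finitely many sets is $\Omega\setminus B$.

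(3) For $u\in\A^*$ and rational $q$, the set $\{y\mid k(y)(u\Omega)>q\}$ is measurable and invariant. By (1), either it or its complement has measure $1$. Intersecting these countably many sets of measure $1$ gives a set $D$ of measure $1$ on which every function $y\mapsto k(y)(u\Omega)$ is constant. For $y,y'\in D$, the finite measures $k(y)$ and $k(y')$ agree on all cones. They are equal by Proposition~\ref{prop:cones}.
\end{proof}

\subsection{S-finite Kernels Are Not Kleisli Arrows}

We can now answer the question from the introduction. We call $\Omega$ a \emph{retract} of $Y$ if there are measurable maps $i\colon\Omega\to Y$ and $p\colon Y\to\Omega$ with $p\circ i=\mathrm{id}_\Omega$.

\begin{thm}[Representability of S-finite Kernels]\label{thm:rep}\leavevmode
\begin{enumerate}
\item If $\Omega$ is a retract of $Y$, then the s-finite kernels into $Y$ are not representable in any full subcategory of $\Meas$ that contains $\Omega$.
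\item The s-finite kernels into a standard Borel space $Y$ are representable in $\Meas$ if and only if $Y$ is countable.
\end{enumerate}
In particular, $J$ has no right adjoint, and the s-finite kernels are not the Kleisli arrows of a monad on $\Meas$ or on standard Borel spaces.
\end{thm}
\begin{proof}
(1) Let $i$ and $p$ be as above, and suppose that $e\colon R\kto Y$ represents the s-finite kernels into $Y$. The kernel $k(y)=i_*\orb(y)$ is s-finite. So there is a unique measurable $h\colon\Omega\to R$ with $k(y)=e(h(y))$ for all $y$. Since $k$ is invariant, for each $g\in G$ the map $y\mapsto h(g+y)$ satisfies the same equation. By uniqueness, $h$ is invariant.

Write $e=\sum_{n\in\N}e_n$ with sub-probability kernels $e_n\colon R\kto Y$, and put
\[
 k_n(y)=p_*\bigl(e_n(h(y))\bigr).
\]
Each $k_n$ is an invariant sub-probability kernel $\Omega\kto\Omega$, and
\[
 \sum_{n\in\N}k_n(y)=p_*\bigl(k(y)\bigr)=\orb(y).
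\]
By Proposition~\ref{prop:zeroone}(3), there is a set of measure $1$ on which all the $k_n$ are constant. Then $\orb$ is constant on this set, which is therefore contained in a single orbit. But orbits are countable and have measure $0$.

(2) An uncountable standard Borel space is isomorphic to $\Omega$, so (1) applies. Let $Y$ be countable. Take $R=[0,\infty]^Y$ and
\[
 e(r)=\sum_{y\in Y}r_y\,\delta_y
 =\sum_{y\in Y}\sum_{n\in\N}\min\bigl(1,\max(0,r_y-n)\bigr)\,\delta_y .
\]
The second expression shows that $e$ is s-finite. A measure on $Y$ is determined by its values on singletons. Hence $k=e\circ Jh$ holds if and only if $h(x)_y=k(x)(\{y\})$ for all $x$ and $y$, and this formula defines a measurable map $h$.

A right adjoint of $J$, or a monad as in the last sentence of the theorem, would make the kernels into $\Omega$ representable.
\end{proof}

\subsection{S-finite Measures Have No Multiplication}

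Theorem~\ref{thm:rep} leaves room for a monad whose elements are the s-finite measures but which has more Kleisli arrows than the s-finite kernels. We exclude this next. Define
\[
 \nu(B)=\begin{cases}0&\text{if $B$ is meagre,}\\ \infty&\text{otherwise,}\end{cases}
 \qquad B\in\Sigma_\Omega .
\]
This is a measure, because a countable union of sets is meagre exactly when each of them is.

\begin{thm}[Failure of Multiplication]\label{thm:mult}
Let $M$ be a set of measures on $\Omega$ that contains every $\orb(y)$. Equip $M$ with any $\sigma$-algebra for which $\orb\colon\Omega\to M$ and all evaluation maps are measurable. Then there is a probability measure $\pi$ on $M$ with
\[
 \int_M m(B)\dd\pi(m)=\nu(B)\qquad\text{for all }B\in\Sigma_\Omega ,
\]
and $\nu$ is not s-finite.
\end{thm}

The hypothesis on the $\sigma$-algebra holds, for example, for the one generated by the evaluation maps. Before the proof we record two standard properties of $\nu$.

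\begin{lem}\label{lem:nu}
The measure $\nu$ is not s-finite. Moreover, there is a measurable function $f\colon\Omega\times\Omega\to\{0,1\}$ with
\[
 \iint f(x,y)\dd\lambda(x)\dd\nu(y)=0
 \qquad\text{and}\qquad
 \iint f(x,y)\dd\nu(y)\dd\lambda(x)=\infty .
\]
\end{lem}
\begin{proof}
Let $m$ be a finite measure on $\Omega$ that vanishes on singletons. Enumerate $G$ as $g_0,g_1,\dots$. By continuity from above, there are cones $C_{n,j}\ni g_j$ with $m(C_{n,j})\le2^{-n-j}$. Each set $\bigcup_jC_{n,j}$ is open and dense and has measure at most $2^{1-n}$. Hence $D_m=\bigcap_n\bigcup_jC_{n,j}$ is a comeagre measurable set with $m(D_m)=0$.

If $m\le\nu$ is finite, then $m$ vanishes on all meagre measurable sets, including the singletons. So it vanishes both on $D_m$ and on the complement of $D_m$, and $m=0$. Since $\nu(\Omega)=\infty$, the measure $\nu$ is not a sum of finite measures.

For the second claim put $f(x,y)=[x+y\in D_\lambda]$. Every translate of $D_\lambda$ is $\lambda$-null and comeagre. Thus the inner integrals are constantly $0$ and constantly $\infty$, respectively.
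\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
For $V\in\Sigma_M$, the set $\orb^{-1}(V)$ is measurable and invariant. By Propositions \ref{prop:zeroone}(2) and \ref{prop:baire}, it is either meagre or comeagre, and not both. Put $\pi(V)=0$ in the first case and $\pi(V)=1$ in the second. Among countably many disjoint sets, at most one has a comeagre preimage. If one does, so does their union. If none does, the preimage of their union is meagre. Hence $\pi$ is a probability measure.

Fix $B\in\Sigma_\Omega$. We claim that $\orb(y)(B)=\nu(B)$ for comeagrely many $y$. If $B$ is meagre, then so is $G+B$, and $\orb(y)(B)=0$ for all $y\notin G+B$. Otherwise choose a cone $C$ such that $C\setminus B$ is meagre. For $y$ outside the meagre set $G+(C\setminus B)$, the infinitely many points of $(G+y)\cap C$ all lie in $B$. So $\orb(y)(B)=\infty$.

By the claim, the measurable set $\{m\in M\mid m(B)=\nu(B)\}$ has $\pi$-measure $1$. This gives the value of the integral. Lemma~\ref{lem:nu} completes the proof.
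\end{proof}

\begin{cor}\label{cor:mult}
Let $T$ be a monad of measures such that each $TX$ contains all probability measures and $\orb$ is a Kleisli arrow. Then $T\Omega$ contains a measure that is not s-finite, and it contains two measures whose iterated integrals do not commute.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:mult} to $M=T\Omega$. Then $\pi\in TT\Omega$, so $\nu=\pi\bind\mathrm{id}_{T\Omega}$ lies in $T\Omega$. The same is true of $\lambda$, and Lemma~\ref{lem:nu} applies.
\end{proof}

\subsection{The Strong Monads of Measures}

One might still hope for some other class of unnormalised measures. For strong monads we can list all possibilities.

\begin{thm}[Classification]\label{thm:three}
Let $T$ be a strong monad of measures on $\Meas$ or on standard Borel spaces.
\begin{enumerate}
\item $T\N$ does not contain the counting measure, and $T\R$ does not contain Lebesgue measure.
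\item Suppose that every probability kernel is a Kleisli arrow of $T$. Then there is $T'\in\{\PP,\Sub^+,\Sub\}$ such that $TX=T'X$, as measurable spaces, for every non-empty $X$.
\end{enumerate}
\end{thm}

The proof rests on a lemma about arbitrary strong monads, which we will use again in the next subsection. It says that a translation-invariant way of ranging over $G$ cannot measurably detect a single exceptional element.

\begin{lem}[Invariant Elements]\label{lem:key}
Let $T$ be a strong monad on an admissible category. Let $c\in TG$ satisfy $T(g\mapsto g+g_0)(c)=c$ for all $g_0\in G$. Then, for every object $Z$ and all $b_0,b_1\in TZ$, the elements
\[
 u_0=c\bind(g\mapsto b_0)\qquad\text{and}\qquad u_1=c\bind\bigl(g\mapsto b_{[g=0]}\bigr)
\]
are inseparable in $TZ$.
\end{lem}
\begin{proof}
By the monad laws, the hypothesis on $c$ implies
\begin{equation}\label{eq:reindex}
 c\bind\bigl(g\mapsto f(g+g_0)\bigr)=c\bind f
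\end{equation}
for all $g_0\in G$ and all Kleisli arrows $f$ with domain $G$. Consider the maps
\begin{align*}
 k&\colon\Omega\to T\Omega, & k(y)&=c\bind\bigl(g\mapsto\eta(g+y)\bigr),\\
 h&\colon\Omega\times T\Omega\to TZ, & h(x,m)&=m\bind\bigl(z\mapsto b_{[z=x]}\bigr).
\end{align*}
Both are measurable by Lemma~\ref{lem:param}, and $k$ is invariant by \eqref{eq:reindex}. The monad laws give
\[
 h(x,k(y))=c\bind\bigl(g\mapsto b_{[g+x+y=0]}\bigr).
\]
If $x+y\notin G$, the right-hand side is $u_0$. If $x+y\in G$, it is $u_1$ by \eqref{eq:reindex}.

Suppose that $u_0$ and $u_1$ are not inseparable, and choose a measurable $U\subseteq TZ$ with $u_1\in U$ and $u_0\notin U$. Then $W=h^{-1}(U)$ lies in $\Sigma_\Omega\otimes\Sigma_{T\Omega}$, and
\[
 W^{k(y)}=G+y\qquad\text{for all }y\in\Omega .
\]
Let $\mathcal V\subseteq\Sigma_{T\Omega}$ be a countable family for $W$ as in Lemma~\ref{lem:countable}. For each $V\in\mathcal V$, the set $k^{-1}(V)$ is measurable and invariant, so it has measure $0$ or $1$ by Proposition~\ref{prop:zeroone}(1). Hence there is a set $D$ of measure $1$ such that the points $k(y)$ with $y\in D$ all belong to the same members of $\mathcal V$. By the choice of $\mathcal V$, the orbit $G+y$ is the same for all $y\in D$. This makes $D$ countable, a contradiction.
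\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first show the following claim: for a countably infinite set $I$, no element of $TI$ gives all singletons the same mass $a\in(0,\infty]$. Otherwise, its image under a bijection $I\to G$ would be an element $c\in TG$ as in Lemma~\ref{lem:key}. Take $Z=\{0,1\}$, $b_0=\delta_0$ and $b_1=\delta_1$. Then $u_0(\{1\})=0$ and $u_1(\{1\})=a$. Since evaluation at $\{1\}$ is measurable, this contradicts the lemma.

(1) The claim excludes the counting measure. It also excludes Lebesgue measure, whose image under $x\mapsto\lfloor x\rfloor$ is the counting measure on $\mathbb Z$.

(2) We identify a measure on $\one$ with its mass, so that $1\in T\one\subseteq[0,\infty]$. The total mass of any $m\in TX$ belongs to $T\one$, being the image of $m$ under $X\to\one$. For $r\in T\one$ and $m\in TX$ we have
\[
 r\cdot m=r\bind(\checkmark\mapsto m)\in TX .
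\]
In particular, $T\one$ is closed under multiplication.

\emph{Step 1: all masses are at most $1$.} Suppose that $r\in T\one$ and $r>1$. Choose $j$ with $r^j\ge2$. The probability measure $\gamma$ from \eqref{eq:count} lies in $T\N$, so $T\one$ contains
\[
 \gamma\bind\bigl(n\mapsto r^{j(n+1)}\bigr)=\sum_{n\in\N}2^{-n-1}r^{j(n+1)}=\infty .
\]
Therefore $\infty\cdot\gamma\in T\N$. This measure gives every singleton mass $\infty$, contrary to the claim.

\emph{Step 2: the choice of $T'$.} Let $T'=\PP$ if $T\one=\{1\}$, let $T'=\Sub$ if $0\in T\one$, and let $T'=\Sub^+$ otherwise. By Step~1, $TY\subseteq T'Y$ for all $Y$. This inclusion is measurable, because the evaluation maps generate $\Sigma_{T'Y}$.

\emph{Step 3: the Kleisli arrows of $T'$ are Kleisli arrows of $T$.} Let $Y$ be non-empty and let $k\colon X\to T'Y$ be measurable. We show that $k$ is a measurable map into $TY$. If $T'=\PP$, this is our hypothesis. Otherwise choose $r\in T\one$ with $r<1$, taking $r=0$ if $0\in T\one$. Write $w(x)=k(x)(Y)$, and let $n(x)$ be the least $n\ge1$ with $r^n\le w(x)$. It exists because $r=0$ or $w(x)>0$. Put
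\[
 \theta(x)=\frac{w(x)-r^{n(x)}}{1-r^{n(x)}}\in[0,1].
\]
The functions $w$, $n$ and $\theta$ are measurable. Fix $y_0\in Y$, and let $\hat k(x)$ be $k(x)/w(x)$ if $w(x)>0$ and $\delta_{y_0}$ otherwise. Then
\[
 l(x)=\hat k(x)\otimes\bigl(\theta(x)\,\delta_0+(1-\theta(x))\,\delta_{n(x)}\bigr)
\]
is a probability kernel $X\kto Y\times\N$, and hence a Kleisli arrow of $T$. Define $f\colon Y\times\N\to TY$ by $f(y,j)=r^j\cdot\delta_y$, where $r^0=1$. For fixed $j$ this is measurable in $y$ by Lemma~\ref{lem:param}. As $\N$ is countable, $f$ is measurable. Finally,
\[
 l(x)\bind f=\bigl(\theta(x)+(1-\theta(x))\,r^{n(x)}\bigr)\hat k(x)=w(x)\hat k(x)=k(x).
\]
So $k$ is a composite of two Kleisli arrows of $T$.

Applying Step~3 to the identity of $T'Y$ shows that $T'Y\subseteq TY$ and that this inclusion is measurable. Together with Step~2, this proves the theorem.
\end{proof}

\subsection{Commutative Monads Cannot Count}

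We now drop the assumption that the elements of the monad are measures. They could instead be samplers, formal sums or equivalence classes of programs. We retain only commutativity and two equations.

For $s\in T\one$ and $m\in TX$, write $s\cdot m=s\bind(\checkmark\mapsto m)$. This is the computation that runs $s$ and then $m$.

\begin{defi}[Counting Structure]
A \emph{counting structure} on a monad $T$ consists of elements $\fail\in T\one$ and $\cnt\in T\N$ such that
\begin{align}
 \fail\cdot m&=\fail\cdot m' &&\text{for all $X$ and all }m,m'\in TX,\tag{F}\label{eq:F}\\
 \cnt\bind\bigl(j\mapsto\guard{j=n}\bigr)&=\eta(\checkmark) &&\text{for all }n\in\N.\tag{C}\label{eq:C}
\end{align}
Here $\guard\varphi$ denotes $\eta(\checkmark)$ if $\varphi$ holds and $\fail$ otherwise.
\end{defi}

Equation \eqref{eq:F} says that nothing matters after a failure. Equation \eqref{eq:C} says that trying all natural numbers and rejecting all but one has no effect. Both hold in the s-finite semantics, with $\fail=\mathsf{score}(0)$ and with $\cnt$ the program \eqref{eq:count}.

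\begin{thm}[No Commutative Counting]\label{thm:comm}
Let $T$ be a commutative monad on an admissible category. If $T$ has a counting structure, then $\Sigma_{TX}=\{\emptyset,TX\}$ for every object $X$.
\end{thm}

To apply Lemma~\ref{lem:key} we need a translation-invariant element. Commutativity provides one, by a form of the Eckmann--Hilton argument.

\begin{lem}\label{lem:perm}
Under the hypotheses of Theorem~\ref{thm:comm}, we have $T\sigma(\cnt)=\cnt$ for every permutation $\sigma$ of $\N$, and $\cnt\bind(j\mapsto\fail)=\fail$.
\end{lem}
\begin{proof}
By associativity and \eqref{eq:C}, for all $n\in\N$ and $m\in T\N$,
\begin{equation}\label{eq:onepoint}
 \cnt\bind\bigl(j\mapsto\guard{j=n}\cdot m\bigr)=\eta(\checkmark)\cdot m=m .
\end{equation}
Put $f(i,j)=\guard{j=\sigma^{-1}(i)}\cdot\eta(i)$. Then we also have $f(i,j)=\guard{i=\sigma(j)}\cdot\eta(\sigma(j))$. This is immediate if $i=\sigma(j)$, and follows from \eqref{eq:F} otherwise. Applying \eqref{eq:onepoint} to each of the two expressions gives
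\[
 \cnt\bind\bigl(j\mapsto f(i,j)\bigr)=\eta(i)
 \qquad\text{and}\qquad
 \cnt\bind\bigl(i\mapsto f(i,j)\bigr)=\eta(\sigma(j)).
\]
By \eqref{eq:comm} with $m=m'=\cnt$, it follows that $\cnt\bind\eta=\cnt\bind(\eta\circ\sigma)$. This is the first assertion.

For the second, note that $\fail=\fail\cdot\eta(\checkmark)$. Using \eqref{eq:comm} and then \eqref{eq:F}, we obtain
\[
 \cnt\bind\bigl(j\mapsto\fail\cdot\eta(\checkmark)\bigr)
 =\fail\cdot\bigl(\cnt\bind(j\mapsto\eta(\checkmark))\bigr)
 =\fail\cdot\eta(\checkmark)=\fail. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Choose a bijection $\beta\colon\N\to G$ and put $c=T\beta(\cnt)$. By Lemma~\ref{lem:perm}, $c$ is fixed by all permutations of $G$, and in particular by the translations. Apply Lemma~\ref{lem:key} with $Z=\one$, $b_0=\fail$ and $b_1=\eta(\checkmark)$. We have $u_0=\fail$ by Lemma~\ref{lem:perm}, and $u_1=\eta(\checkmark)$ by \eqref{eq:C} with $n=\beta^{-1}(0)$. Hence $\fail$ and $\eta(\checkmark)$ are inseparable in $T\one$.

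Now let $m,m'\in TX$. The measurable map $s\mapsto s\cdot m$ sends $\eta(\checkmark)$ to $m$, so $m$ is inseparable from $\fail\cdot m$. In the same way, $m'$ is inseparable from $\fail\cdot m'$. These two elements are equal by \eqref{eq:F}. Thus any two points of $TX$ are inseparable.
\end{proof}

In particular, such a monad admits no measurable map $T\one\to[0,\infty]$ that sends $\fail$ to $0$ and $\eta(\checkmark)$ to $1$. It therefore cannot even express the total weight of a program, the quantity needed for normalisation.

\section{Examples}

The first example shows that the obstruction is met by a very small weighted transition system. The other two show the limits of Theorem~\ref{thm:comm}.

\begin{exa}[Traces of a Weighted System]
Consider a transition system given by an s-finite kernel $\alpha\colon X\kto\A\times X+\one$, and write $\alpha_a(x)(B)=\alpha(x)(\{a\}\times B)$. The recursion that defines finite traces in \cite{KK} still makes sense:
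\[
 \tr(x)(\{\varepsilon\})=\alpha(x)(\one),\qquad
 \tr(x)(\{au\})=\int\tr(x')(\{u\})\dd\alpha_a(x)(x').
\]
By induction on $u$ it defines a unique kernel $X\kto\A^*$. This kernel is s-finite by the proof of Theorem~\ref{thm:rep}(2), since $\A^*$ is countable.

Now take a single state, with a loop of weight $1$ for each letter and termination weight $1$. Then $\tr(x)(\{u\})=1$ for all $u$, so the trace measure is the counting measure on $\A^*$. By Theorem~\ref{thm:three}(1), it belongs to no strong monad of measures on $\Meas$. The trace semantics of this system exists as a kernel, but no such monad has it as a Kleisli arrow.
\end{exa}

\begin{exa}[Weighted Samplers]
Importance sampling suggests the monad $TX=\Sub\bigl((0,\infty)\times X\bigr)$, in which a computation returns a weight together with its result. Its unit is $x\mapsto\delta_{(1,x)}$, and sequential composition multiplies weights. This monad is commutative and has non-trivial $\sigma$-algebras. The zero measure satisfies \eqref{eq:F}, and the program \eqref{eq:count} denotes
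\[
 \cnt=\sum_{n\in\N}2^{-n-1}\,\delta_{(2^{n+1},\,n)} .
\]
However, the left-hand side of \eqref{eq:C} is $2^{-n-1}\delta_{(2^{n+1},\checkmark)}$, while the right-hand side is $\delta_{(1,\checkmark)}$. The two have the same expected weight but are different samplers. So \eqref{eq:C} cannot be omitted from Theorem~\ref{thm:comm}. The theorem also shows that any commutative quotient monad on $\Meas$ that makes these identifications has only trivial $\sigma$-algebras.
\end{exa}

\begin{exa}[The Degenerate Case Occurs]
Let $TX$ be the set of countable subsets of $X$, with the $\sigma$-algebra $\{\emptyset,TX\}$. Singletons and unions make $T$ a commutative monad on $\Meas$, since every map into $TX$ is measurable. The elements $\fail=\emptyset$ and $\cnt=\N$ form a counting structure. So the hypotheses of Theorem~\ref{thm:comm} are consistent. The theorem shows that no other choice of $\sigma$-algebras makes this a strong monad on $\Meas$.
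\end{exa}

\section{Conclusion, Related and Future Work}

We have shown that s-finite kernels do not arise from a monad on measurable spaces. The failure persists if one allows more Kleisli arrows, another class of unnormalised measures in a strong monad, or an arbitrary commutative monad satisfying \eqref{eq:F} and \eqref{eq:C}. Among the strong monads of measures that include the probability kernels, the two studied by Kerstan and K\"onig \cite{KK} are the smallest and the largest. The identity theorem, which gives them uniqueness of the trace map, combines with the zero--one law to make invariant sub-probability kernels almost surely constant here.

The s-finite semantics and the question we answer are due to Staton \cite{Staton}. The theory of s-finite kernels is developed further by V\'ak\'ar and Ong \cite{VO}. It is classical that arbitrary measures violate Tonelli's theorem, and the set $D_\lambda$ in Lemma~\ref{lem:nu} comes from the familiar decomposition of a space into a null set and a meagre set \cite{Oxtoby}. What Corollary~\ref{cor:mult} adds is that such a measure is generated by the monad operations from probability measures and one s-finite kernel.

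The descriptive set theory we use is also classical. The orbits of $G$ form the equivalence relation $E_0$, the basic example of a Borel equivalence relation whose classes cannot be separated by countably many invariant Borel sets \cite{HKL}. Kendall \cite{Kendall} and Tsirelson \cite{Tsirelson} studied the resulting degeneracy of random countable dense sets. Our contribution is to show that the monad structure forces such a separation, and to derive the classification and the impossibility theorems from this.

The closest impossibility result is Aumann's theorem that no $\sigma$-algebra on the set of Borel functions $\R\to\R$ makes evaluation jointly measurable \cite{Aumann}. Lemma~\ref{lem:key} is in the same spirit, but it concerns first-order programs and involves no function types. Sato \cite{Sato} showed that the Giry monad is not strong for the canonical monoidal closed structure on $\Meas$. Our results concern the cartesian product, for which it is strong.

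There is no conflict with the commutative measure monads on quasi-Borel spaces and their ordered variant \cite{HKSY,Scibior,VKS}, a setting in which finality for stochastic processes has recently been studied \cite{Coind}. A product of quasi-Borel spaces can have measurable sets outside the product $\sigma$-algebra, so Lemma~\ref{lem:countable} does not apply to it. Quasi-Borel spaces were introduced to provide function spaces. Theorem~\ref{thm:comm} shows that a monadic account of the s-finite semantics needs a change of base category even without them.

Theorem~\ref{thm:rep} settles representability for all standard Borel spaces and for all spaces with $\Omega$ as a retract. We have not determined the answer for the remaining spaces, such as uncountable sets of reals without perfect subsets. It would also be interesting to know which parts of the equational theory of s-finite kernels can be imposed on weighted samplers before their $\sigma$-algebras collapse.

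\end{document}
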